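\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Hc}[1]{H^{#1}_{\mathrm{b},\mathrm{c}}}
\newcommand{\Hl}[1]{H^{#1}_{\mathrm{b},\mathrm{loc}}}
\newcommand{\WFb}{\mathrm{WF}_{\mathrm{b}}}
\newcommand{\WFo}{\mathrm{WF}^{\Psi}_{\mathrm{b}}}
\newcommand{\dN}{\dot{\mathcal{N}}}
\newcommand{\Wb}{\mathcal{W}^{-\infty}_{\mathrm{b}}}
\newcommand{\bT}{{}^{\mathrm{b}}T^*}
\newcommand{\bS}{{}^{\mathrm{b}}S^*}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\dvol}{d\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}

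\begin{document}

\title[Holographic Hadamard two-point functions]{An explicit formula for holographic Hadamard two-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Field Theory on curved spacetimes, asymptotically Anti-de Sitter spacetimes, Hadamard condition}

\begin{abstract}
We give a short proof of Wrochna's theorem that holographic Hadamard two-point functions for the Dirichlet Klein--Gordon field on an asymptotically Anti-de Sitter spacetime exist and are unique modulo regularizing terms. Averaged over a time interval, the symplectic form is the quadratic form of the time derivative. The Fourier transform in time therefore splits it exactly into two positive forms, and these are the two-point functions. The argument involves no deformation of the metric, no static model and no spectral theory in the spatial variables.
\end{abstract}

\maketitle

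\section{Introduction and summary of results}

\subsection{Introduction}

A state of a free quantum field is regarded as physical if it satisfies the Hadamard condition, which Radzikowski \cite{Ra96} expressed in terms of wave front sets. To construct such a state, one has to write the commutator function as a difference of two bisolutions which are both positive and whose singularities have opposite signs of energy. The difficulty lies in achieving the two properties at once.

On asymptotically Anti-de Sitter (AdS) spacetimes, Wrochna \cite{Wr17} introduced a version of the Hadamard condition that is valid up to the conformal boundary. Building on Vasy's analysis of the classical equation \cite{Va12}, he proved existence and uniqueness, modulo regularizing terms, of two-point functions satisfying it. Our aim is to prove this theorem by writing down the two-point functions directly.

\subsection*{Earlier constructions}

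The existence proof in \cite{Wr17} follows Fulling, Narcowich and Wald \cite{FNW81}. The metric is deformed to a static one, and the ground state is defined by the functional calculus of a Friedrichs extension. Its conormal mapping properties are derived from Gannot's elliptic theory \cite{Ga15}. The wave front set condition is then carried back to the original spacetime by a uniform version of propagation of singularities along broken bicharacteristics. Gannot and Wrochna \cite{GaW22} and Dappiaggi and Marta \cite{DM21} extended the theorem to other boundary conditions. For timelike boundaries at finite distance, the recent existence proofs of Contini and Strohmaier \cite{CS26} and of Costeri, Dappiaggi and Ju\'arez-Aubry \cite{CDJ26} also proceed by deformation.

In the absence of a boundary one can avoid deformations. One may factorize the equation pseudodifferentially \cite{GW14}, or start from a Feynman parametrix and restore positivity with a smooth correction \cite{FS25}.

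\subsection{Setup}

Let $(X,g)$ be an asymptotically AdS spacetime of dimension $n\geq2$, and let
\[
P=\Box_g+\nu^2-\tfrac{(n-1)^2}{4},\qquad \nu>0.
\]
Under the global hypotheses (TF) and (PT) of \cite{Wr17}, recalled in Section~\ref{sec:KG}, $P$ has retarded and advanced Dirichlet inverses $P_\pm^{-1}$. We set $G=P_+^{-1}-P_-^{-1}$. A pair of \emph{two-point functions} consists of operators $\Lambda^\pm$ with
\begin{equation}\label{eq:2pt}
P\Lambda^\pm=\Lambda^\pm P=0,\qquad \Lambda^+-\Lambda^-=\ri G,\qquad \Lambda^\pm\geq0 .
\end{equation}
The \emph{holographic Hadamard condition} reads
\begin{equation}\label{eq:had}
\WFb'(\Lambda^\pm)\subset\dN^\pm\times\dN^\pm ,
\end{equation}
where $\dN^\pm$ are the two halves of the compressed characteristic set. See Definitions \ref{def:wf} and \ref{def:2pt} for the precise meaning.

\subsection{Main result}

\begin{theorem}[{\cite[Thm.~1.1]{Wr17}}]\label{thm:main}
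Assume {\rm (TF)}, {\rm (PT)} and $\nu>0$. There exist two-point functions satisfying \eqref{eq:had}. Any two such pairs differ by a regularizing operator, that is, by an element of $\Wb$. In particular, the difference has a smooth Schwartz kernel on $X^\circ\times X^\circ$.
\end{theorem}

The construction is as follows. Let $\chi(t)$ increase from $0$ to $1$, with $\chi'=\rho^2$ and $\rho$ compactly supported. Then $\ri G=G^*(-\ri[P,\chi])G$. With respect to a suitable product measure, the quadratic form of $-\ri[P,\chi]$ is
\[
u\longmapsto 2\int\overline{\rho cu}\;D_t(\rho cu),\qquad D_t=-\ri\partial_t,
\]
for a smooth function $c>0$. We write the function $\tau$ as $m_+(\tau)-m_-(\tau)$, where $m_\pm\geq0$ decays rapidly as $\tau\to\mp\infty$. Replacing $D_t$ by $m_\pm(D_t)$ gives $-\ri[P,\chi]=Q_+-Q_-$ with $Q_\pm\geq0$, and we put
\[
\Lambda^\pm=G^*Q_\pm G .
\]
The relations \eqref{eq:2pt} then hold exactly, with no error terms to correct. Condition \eqref{eq:had} holds because the range of $Q_\pm$ has no singularities in $\{\pm\tau<0\}$.

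Besides the basic $\rb$-calculus, we quote two facts about $P$, both of which are also used in \cite{Wr17}: well-posedness and microlocal elliptic regularity \cite{Va12}. Propagation along broken bicharacteristics is not used, except in so far as it enters Vasy's proof of well-posedness. We also choose coordinates in which the metric has no mixed time-space terms, by a standard splitting theorem \cite{AFS21}. No result of \cite{Wr17} is assumed.

We have not found the splitting $Q_+-Q_-$ in the literature, but it has close relatives. On a null hypersurface the symplectic form is that of the derivative along the generators, and splitting it by the sign of the frequency is a well-known source of states \cite{KW91,DMP09,GW16}. Our observation is that averaging produces the same structure in any time slab. Smooth cutoffs in time were used to obtain Hadamard states on special spacetimes by Brum and Fredenhagen \cite{BF14}. Splitting a $\rho^2$-average by frequency is also the mechanism behind Fewster's quantum energy inequality \cite{Fe00}. The method of Lemma~\ref{lem:prop}, which deduces propagation of the sign of the energy from well-posedness, appears for smooth boundary problems in \cite{CS26}. The uniqueness argument is the usual one, as in \cite{Wr17}, and rests on $\dN^+\cap\dN^-=\emptyset$.

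\subsection{Plan of the paper}

Section~\ref{sec:KG} fixes the setting and states the results taken from \cite{Va12}. Section~\ref{sec:split} contains the splitting of the symplectic form. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sing}. The appendix lists the facts we need from the $\rb$-calculus and checks that the theorem of \cite{AFS21} applies.

\section{The Klein--Gordon equation on asymptotically AdS spacetimes}\label{sec:KG}

\subsection{Asymptotically AdS spacetimes}

Let $X$ be a connected $n$-manifold with nonempty boundary, and let $x$ be a boundary defining function. Let $g$ be a metric of signature $(+,-,\dots,-)$ on the interior $X^\circ$. We call $(X,g)$ \emph{asymptotically AdS} if
\[
g=x^{-2}(-dx^2+h)
\]
on a collar neighbourhood of $\partial X$. Here $h$ is a smooth symmetric two-tensor which at $x=0$ has no $dx$ components and is a Lorentzian metric on $\partial X$. Thus $\tilde g=x^2g$ is a smooth Lorentzian metric on $X$ with timelike boundary. Our convention is $\Box_g=|g|^{-1/2}\partial_i|g|^{1/2}g^{ij}\partial_j$. We assume throughout:
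\begin{itemize}
\item[(TF)] there is a function $t\in C^\infty(X)$ which is strictly monotone along every generalized broken bicharacteristic \cite[Def.~1.1]{Va12}, with range $\rr$ along the maximally extended ones;
\item[(PT)] $X=\rr_t\times\Sigma$, where $\Sigma$ is a compact manifold with boundary.
\end{itemize}
A distribution is \emph{future supported} if $t$ is bounded below on its support, and \emph{past supported} if $t$ is bounded above on it.

Without changing these two notions, we can choose $t$ and the product decomposition so that
\begin{equation}\label{eq:split}
\tilde g=\beta\,dt^2-k_t ,
\end{equation}
where $\beta\in C^\infty(X)$ is positive and $k_t$ is a smooth family of Riemannian metrics on the compact manifold $\Sigma$. This is shown in Appendix~\ref{app:time}. From now on we also take $x$ independent of $t$. This only multiplies $\tilde g$ by a smooth positive function.

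The $\rb$-cotangent bundle $\bT X$ is dual to the bundle whose sections are the vector fields tangent to $\partial X$. Conic subsets of $\bT X$ are always understood to exclude the zero section, and we identify them with subsets of the sphere bundle $\bS X$. The \emph{compressed characteristic set} $\dN$ is the image of the nonzero $\tilde g$-null covectors under the natural map $T^*X\to\bT X$. The covariable $\tau$ dual to $t$ is a function on $\bT X$. By \eqref{eq:split} it does not vanish on $\dN$, so
\[
\dN=\dN^+\cup\dN^-,\qquad \dN^\pm=\dN\cap\{\pm\tau>0\}.
\]
The conic sets $\dN^\pm$ are closed, because the null covectors with $\tau=\pm1$ over a compact set form a compact set.

\subsection{Conormal regularity}

Let $(\cdot|\cdot)$ be the inner product of $L^2(X,\dvol_g)$, linear in the second argument. For an integer $s\geq0$, the space $H^s_\rb$ consists of the functions which stay in $L^2$ under application of up to $s$ vector fields tangent to $\partial X$. Its dual is $H_\rb^{-s}$. Taking the intersection and the union over $s$ gives $H_\rb^{\infty}$ and $H_\rb^{-\infty}$. The compactly supported and local versions are written $\Hc{s}$ and $\Hl{s}$; supports are allowed to meet $\partial X$. The space $\Hl{\pm\infty}$ is dual to $\Hc{\mp\infty}$, and $C_{\rm c}^\infty(X^\circ)$ is dense in all of these spaces.

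The papers \cite{Va12,Wr17} use spaces $H^{\pm1,s}_{0,\rb}$, in which $L^2$ is replaced by $H_0^{\pm1}$. Here $H^1_0$ is the Sobolev space defined by the vector fields that vanish on $\partial X$, and $H_0^{-1}$ is its dual. Such vector fields are tangent to $\partial X$, so locally there are continuous inclusions
\begin{equation}\label{eq:incl}
H_\rb^{s+1}\subset H^{1,s}_{0,\rb}\subset H^s_\rb\subset H^{-1,s}_{0,\rb}\subset H_\rb^{s-1}.
\end{equation}
For $s=\pm\infty$ the first index is therefore irrelevant, and we omit it.

We write $\Psi^m_\rb$ for the properly supported $\rb$-pseudodifferential operators of order $m$, and $\WFo(A)$ for the microsupport of $A$; see Appendix~\ref{app:b}. The operator $P$ is formally self-adjoint and belongs to $\Psi_\rb^2$. For $u\in\Hl{-\infty}$, a point $q\in\bS X$ lies outside $\WFb(u)$ if $Au\in\Hl{\infty}$ for some $A\in\Psi_\rb^0$ elliptic at $q$.

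\subsection{Retarded/advanced problem and elliptic regularity}

Part (1) below is \cite[Thm.~1.6]{Va12}, and part (2) is the first assertion of \cite[Thm.~1.5]{Va12}. Both are restated by means of \eqref{eq:incl}. The Dirichlet condition is encoded in the function spaces.

\begin{theorem}[Vasy]\label{thm:vasy}
Let $s'\leq s$ be integers.
\begin{enumerate}
\item If $f\in\Hl{s+1}$ is future supported, then $Pu=f$ has exactly one future supported solution $u=P_+^{-1}f$ in $\Hl{s'}$. It lies in $\Hl{s}$, and $P_+^{-1}:\Hc{s+1}\to\Hl{s}$ is continuous. The same holds with past supports, which defines $P_-^{-1}$.
\item If $u\in\Hl{s}$, then $\WFb(u)\subset\dN\cup\WFb(Pu)$.
\end{enumerate}
\end{theorem}

\section{Splitting the symplectic form}\label{sec:split}

\subsection{The causal propagator}

Fix a real function $\rho\in C_{\rm c}^\infty(\rr)$ with $\int\rho^2dt=1$, and set $\chi(t)=\int_{-\infty}^t\rho(t')^2\,dt'$. We regard $\rho$ and $\chi$ as functions on $X$. The following identities for $G=P_+^{-1}-P_-^{-1}$ are standard.

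\begin{lemma}\label{lem:G}
On $\Hc{-\infty}$ we have $PG=GP=0$ and $G[P,\chi]G=G$. Moreover, $G^*=-G$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:vasy}(1), $P_\pm^{-1}$ is a two-sided inverse of $P$ on future/past supported distributions of finite order. Hence $PG=GP=0$. If $u=Gf$, then $[P,\chi]u=P\chi u=-P(1-\chi)u$, so
\[
G[P,\chi]u=P_+^{-1}P\chi u+P_-^{-1}P(1-\chi)u=u .
\]
For $f,f'\in\Hc{\infty}$, the supports of $P_-^{-1}f$ and $P_+^{-1}f'$ have compact intersection. By density of $C_{\rm c}^\infty(X^\circ)$ we may integrate by parts, which gives
\[
(f|P_+^{-1}f')=(PP_-^{-1}f|P_+^{-1}f')=(P_-^{-1}f|f').
\]
Thus $(P_+^{-1})^*=P_-^{-1}$ and $G^*=-G$.
\end{proof}

\subsection{Positive and negative frequencies}

Let $\mu_0$ be a smooth positive density on $\Sigma$, and put $\mu=x^{2-n}\mu_0$. Since $g^{tt}=x^2/\beta$ and $\dvol_g=x^{-n}\dvol_{\tilde g}$, there is a positive function $c\in C^\infty(X)$ such that
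\begin{equation}\label{eq:c}
g^{tt}\,\dvol_g=c^2\,dt\,d\mu .
\end{equation}
By \eqref{eq:split} and \eqref{eq:c}, $P$ is the sum of $g^{tt}c^{-2}\partial_t\,c^2\,\partial_t$ and an operator containing no $t$-derivatives. As operators,
\[
[\partial_t\,c^2\,\partial_t,\chi]=2(\rho c)^2\partial_t+\big(\partial_t(\rho c)^2\big)=2\rho c\circ\partial_t\circ\rho c ,
\]
and therefore
\begin{equation}\label{eq:comm}
-\ri[P,\chi]=2g^{tt}c^{-1}\rho\circ D_t\circ\rho c .
\end{equation}

Write $\hat v(\tau)=\int e^{-\ri t\tau}v(t)\,dt$. The Schwartz function $\psi=(2\pi)^{-1}|\hat\rho|^2$ is even, nonnegative and has integral $1$. Its inverse Fourier transform has compact support. Define
\[
m_\pm(\tau)=\int_\rr\max(\pm\lambda,0)\,\psi(\tau-\lambda)\,d\lambda .
\]
These properties of $\psi$ give:
\begin{enumerate}
\item[(a)] $0\leq m_\pm(\tau)\leq C(1+|\tau|)$ and $m_+(\tau)-m_-(\tau)=\tau$;
\item[(b)] $m_\pm$ and all its derivatives decay rapidly as $\tau\to\mp\infty$;
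\item[(c)] $m_\pm(D_t)$ is convolution in $t$ with a compactly supported distribution.
\end{enumerate}
We now set
\begin{equation}\label{eq:Q}
Q_\pm=2g^{tt}c^{-1}\rho\circ m_\pm(D_t)\circ\rho c .
\end{equation}

\begin{proposition}\label{prop:Q}
The operators $Q_\pm:\Hl{s}\to\Hc{s-1}$ are continuous for all $s\in\zz$, and:
\begin{enumerate}
\item $Q_+-Q_-=-\ri[P,\chi]$;
\item $(u|Q_\pm u)\geq0$ for all $u\in\Hl{\infty}$;
\item $\WFb(Q_\pm u)\subset\{\pm\tau\geq0\}$ for all $u\in\Hl{-\infty}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $m_\pm(D_t)$ is properly supported by (c), and it commutes with $t$-independent vector fields. It is symmetric for the density $x^{-n}dt\,d\mu_0$, which is a smooth positive multiple of $\dvol_g$. By (a) and Plancherel's theorem it maps $\Hl{s}$ to $\Hl{s-1}$ for $s\geq1$, and by duality it does so for $s\leq0$. Since $\rho$ has compact support in $X$, the continuity of $Q_\pm$ follows.

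Assertion (1) follows from \eqref{eq:comm} and (a). For (2), we use \eqref{eq:c} and Plancherel's theorem:
\begin{equation}\label{eq:pos}
(u|Q_\pm u)=2\int\overline{\rho cu}\;m_\pm(D_t)(\rho cu)\,dt\,d\mu
=\frac1\pi\int_\rr m_\pm(\tau)\,\big\|\widehat{\rho cu}(\tau)\big\|^2_{L^2(\Sigma,\mu)}\,d\tau\geq0 .
\end{equation}

For (3) we treat the upper sign, the other being symmetric. It suffices to show that $\WFb(m_+(D_t)v)\subset\{\tau\geq0\}$ for $v\in\Hc{-\infty}$. Using a partition of unity on $\Sigma$, we may assume that $v$ is supported in $\rr\times U$, with $U$ a coordinate chart. By (c), $m_+(D_t)v$ then has compact support in $\rr\times U$ too.

Let $q$ be a point over $\rr\times U$ with $\tau(q)<0$, and denote by $\zeta$ the $\rb$-covariables other than $\tau$. Choose a symbol $a$ of order $0$ which is elliptic at $q$, has compact support in the base variables, and is supported in a cone $\{\tau\leq-\varepsilon|\zeta|\}$. In the variables $(t,\tau)$, formula \eqref{eq:op} is the ordinary left quantization. Hence
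\[
\Op(a)\,m_+(D_t)v=\Op(am_+)v .
\]
By (b), the symbol $am_+$ has order $-\infty$. The right-hand side is therefore in $\Hl{\infty}$, and $q\notin\WFb(m_+(D_t)v)$.
\end{proof}

\section{Singularities of two-point functions}\label{sec:sing}

\subsection{Operator $\rb$-wave front set}

Let $\Wb$ be the space of continuous operators $\Hc{-\infty}\to\Hl{\infty}$, which we call \emph{regularizing}. Equivalently, $R\in\Wb$ if $\phi R\phi:H_\rb^{-s}\to H_\rb^s$ is bounded for all $s$ and all $\phi\in C_{\rm c}^\infty(X)$. Thus $\Wb$ is closed under adjoints, and its elements have smooth kernels on $X^\circ\times X^\circ$. Applying the closed graph theorem on each Hilbert space $\{f\in H^s_\rb:\supp f\subset K\}$, with $K$ compact, we obtain:
\begin{equation}\label{eq:cg}
\text{a continuous map $\Hc{-\infty}\to\Hl{-\infty}$ with range in $\Hl{\infty}$ is regularizing.}
\end{equation}

\begin{definition}[\cite{Wr17}]\label{def:wf}
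Let $\Lambda:\Hc{-\infty}\to\Hl{-\infty}$ be continuous. A pair $(q_1,q_2)\in\bS X\times\bS X$ lies outside $\WFb'(\Lambda)$ if $B_1\Lambda B_2^*\in\Wb$ for some $B_j\in\Psi_\rb^0$ elliptic at $q_j$, $j=1,2$.
\end{definition}

The next lemma lets us argue with one distribution at a time.

\begin{lemma}\label{lem:wf}
Let $\Lambda:\Hc{-\infty}\to\Hl{-\infty}$ be continuous and symmetric on $\Hc{\infty}$, and let $\Gamma\subset\bS X$ be closed. Then $\WFb'(\Lambda)\subset\Gamma\times\Gamma$ if and only if $\WFb(\Lambda f)\subset\Gamma$ for all $f\in\Hc{-\infty}$.
\end{lemma}

\begin{proof}
Suppose the second condition holds, and let $q\notin\Gamma$. Take $B\in\Psi^0_\rb$ elliptic at $q$ with $\WFo(B)\cap\Gamma=\emptyset$. Then $B\Lambda$ has range in $\Hl{\infty}$, so it is regularizing by \eqref{eq:cg}. The same is true of its adjoint $\Lambda B^*$. Hence neither $(q,q')$ nor $(q',q)$ lies in $\WFb'(\Lambda)$, for any $q'$.

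For the converse, note first that $\Lambda$ maps $\Hc{\infty}$ into $\Hl{\infty}$. Indeed, for $f_0\in\Hc{\infty}$ the functional $(\Lambda f_0|\,\cdot\,)=(f_0|\Lambda\,\cdot\,)$ extends continuously to $\Hc{-\infty}$.

Now let $f\in\Hc{-\infty}$ and $q\notin\Gamma$, and let $K$ be the part of $\bS X$ lying over $\supp f$. By compactness there are finitely many pairs $A_j,B_j\in\Psi_\rb^0$ such that $A_j$ is elliptic at $q$, $A_j\Lambda B_j^*\in\Wb$, and $B=\sum_jB_j^*B_j$ is elliptic on $K$. If $C$ is a parametrix of $B$ on $K$, then $f_0=(1-BC)f\in\Hc{\infty}$, and
\[
\Lambda f=\Lambda f_0+\sum_j\Lambda B_j^*(B_jCf).
\]
No term on the right has $q$ in its $\rb$-wave front set.
\end{proof}

\subsection{The sign of the energy}

\begin{lemma}\label{lem:prop}
If $f\in\Hc{-\infty}$ and $\WFb(f)\subset\{\pm\tau\geq0\}$, then $\WFb(Gf)\subset\dN^\pm$.
\end{lemma}

\begin{proof}
We treat the upper sign. Theorem~\ref{thm:vasy}(2) gives $\WFb(Gf)\subset\dN$. It is therefore enough to prove $\WFb(u)\cap\dN^-=\emptyset$ when $u$ is $P_+^{-1}f$ or $P_-^{-1}f$.

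By the same theorem, $\WFb(u)$ lies in the union of the disjoint closed sets $\{\tau\geq0\}$ and $\dN^-$. Choose $\Pi\in\Psi_\rb^0$, with kernel supported in $|t-t'|\leq1$, such that
\[
\WFo(\Pi)\cap\{\tau\geq0\}=\emptyset,\qquad\WFo(1-\Pi)\cap\dN^-=\emptyset .
\]
The microsupport of $[P,\Pi]=-[P,1-\Pi]$ avoids both sets, so
\[
P\Pi u=\Pi f+[P,\Pi]u\in\Hl{\infty}.
\]
Like $u$, the distribution $\Pi u$ has finite order and is future or past supported. Theorem~\ref{thm:vasy}(1) then gives $\Pi u\in\Hl{\infty}$. Hence $\WFb(u)=\WFb((1-\Pi)u)$, and this set is disjoint from $\dN^-$.
\end{proof}

\subsection{Two-point functions}

\begin{definition}[\cite{Wr17}]\label{def:2pt}
\emph{Holographic Hadamard two-point functions} are continuous operators $\Lambda^\pm:\Hc{-\infty}\to\Hl{-\infty}$ satisfying \eqref{eq:2pt} and \eqref{eq:had}. Positivity means that $(f|\Lambda^\pm f)\geq0$ for all $f\in\Hc{\infty}$.
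\end{definition}

By polarization, positive operators are symmetric, so Lemma~\ref{lem:wf} applies to them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} With $Q_\pm$ as in \eqref{eq:Q}, put
\begin{equation}\label{eq:Lambda}
\Lambda^\pm=G^*Q_\pm G=-GQ_\pm G .
\end{equation}
These operators are continuous from $\Hc{s}$ to $\Hl{s-3}$ for every $s\in\zz$. By Lemma~\ref{lem:G} and Proposition~\ref{prop:Q}, we have $P\Lambda^\pm=\Lambda^\pm P=0$, and
\[
\Lambda^+-\Lambda^-=\ri G[P,\chi]G=\ri G,\qquad(f|\Lambda^\pm f)=(Gf|Q_\pm Gf)\geq0\quad\text{for }f\in\Hc{\infty}.
\]
Let $f\in\Hc{-\infty}$. By Proposition~\ref{prop:Q}(3), the compactly supported distribution $Q_\pm Gf$ has $\rb$-wave front set in $\{\pm\tau\geq0\}$. Lemma~\ref{lem:prop} gives $\WFb(\Lambda^\pm f)\subset\dN^\pm$, and Lemma~\ref{lem:wf} gives \eqref{eq:had}.

\emph{Uniqueness.} Let $\Lambda^\pm$ and $\tilde\Lambda^\pm$ be any two pairs of holographic Hadamard two-point functions. By \eqref{eq:2pt},
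\[
R:=\Lambda^+-\tilde\Lambda^+=\Lambda^--\tilde\Lambda^- .
\]
Lemma~\ref{lem:wf} gives $\WFb(Rf)\subset\dN^+\cap\dN^-=\emptyset$ for every $f\in\Hc{-\infty}$. Thus $R\in\Wb$ by \eqref{eq:cg}.
\end{proof}

\begin{remark}
Since $m_-(\tau)=m_+(-\tau)$, the two operators \eqref{eq:Lambda} are complex conjugates of each other. They therefore also define a quasi-free state of the real field. Purity is not part of Theorem~\ref{thm:main}, and we do not claim it for this state.
\end{remark}

\appendix
\section{Background material}

\subsection{The $\rb$-calculus}\label{app:b}

We use the following standard facts; see \cite{Me93} and \cite[Sect.~2--3]{Va08}.

The classes $\Psi_\rb^m$ form a filtered algebra which is closed under adjoints and contains the vector fields tangent to $\partial X$. An element of $\Psi^m_\rb$ maps $\Hc{s}\to\Hc{s-m}$ and $\Hl{s}\to\Hl{s-m}$ continuously. One has
\[
\WFo(AB)\subset\WFo(A)\cap\WFo(B),\qquad\WFb(Au)\subset\WFo(A)\cap\WFb(u),
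\]
and $\WFb(u+v)\subset\WFb(u)\cup\WFb(v)$. The set $\WFb(u)$ is empty exactly when $u\in\Hl{\infty}$.

If $B\in\Psi_\rb^0$ is elliptic on a compact set $K\subset\bS X$, it has a parametrix on $K$, that is, an operator $C\in\Psi_\rb^0$ with $\WFo(1-BC)\cap K=\emptyset$. Given disjoint closed sets $\Gamma_0,\Gamma_1\subset\bS X$, there is $\Pi\in\Psi^0_\rb$ with $\WFo(\Pi)\cap\Gamma_0=\emptyset$ and $\WFo(1-\Pi)\cap\Gamma_1=\emptyset$. Its kernel can be supported in any given neighbourhood of the diagonal.

In coordinates $(x,y)$ on $\Sigma$ near $\partial\Sigma$, a symbol $a$ on $\bT X$ is quantized by
\begin{equation}\label{eq:op}
\begin{split}
\Op(a)v(t,x,y)=(2\pi)^{-n}\int&e^{\ri((t-t')\tau+(x-x')\xi+(y-y')\cdot\eta)}\,\phi\big(\tfrac{x-x'}{x}\big)\\
&\times a(t,x,y,\tau,x\xi,\eta)\,v(t',x',y')\,dt'dx'dy'\,d\tau\,d\xi\,d\eta ,
\end{split}
\end{equation}
where $\phi\in C^\infty_{\rm c}((-\frac12,\frac12))$ equals $1$ near $0$. In interior charts one uses the usual left quantization. We apply $\Op(a)$ only to distributions compactly supported in the chart. It can thus be made properly supported by inserting a cutoff on the right, and it then lies in $\Psi_\rb^m$ if $a$ has order $m$.

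\subsection{Choice of the time function}\label{app:time}

We derive \eqref{eq:split} from the following theorem \cite[Thm.~1.1]{AFS21}. \emph{Suppose a time-oriented Lorentzian manifold with timelike boundary has no closed causal curves, and all its sets $J^+(p)\cap J^-(p')$ are compact. Then it is isometric to a product $\rr_{t'}\times\Sigma'$ with metric $\beta\,dt'^2-k_{t'}$, where $\beta>0$, the $k_{t'}$ are Riemannian, and $t'$ increases to the future.} Causal curves are taken to be locally Lipschitz.

Let $t$ be the function in (TF) and (PT). Null geodesics of $X^\circ$, their transversal reflections at $\partial X$, and null geodesics of $\partial X$ all lift to generalized broken bicharacteristics. So $t$ is strictly monotone along each of them.

\emph{Time orientation.} Call a nonzero null vector $v$ over $X^\circ$ positive if $t$ increases along its geodesic. This is an open condition, and exactly one of $\pm v$ satisfies it. For $n\geq3$, the positive vectors at a point form one half of the null cone, by connectedness. For $n=2$ this property is locally constant on $X^\circ$, and it holds near $\partial X$ because $t$ is monotone along reflected rays. We obtain a time orientation of $X$. By convexity and continuity, $dt\geq0$ on all future causal vectors.

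\emph{Strict monotonicity.} Suppose $p'\in I^+(p)$. On the nonempty open set $I^+(p)\cap I^-(p')$, the function $t$ is nonconstant by (TF) and takes values in $[t(p),t(p')]$. Hence $t(p)<t(p')$. A causal curve on which $t$ is constant is therefore achronal. It would contain an arc lying in $X^\circ$ or in $\partial X$, and by achronality this arc would be a null geodesic there, contradicting (TF). So $t$ increases strictly along future causal curves. In particular, $X$ is strongly causal \cite[Sect.~2.2]{AFS21}.

\emph{Compactness.} A slab $\{|t|\leq T\}$ is compact, so it is covered by finitely many small causally convex sets. The causal curves in the slab thus have uniformly bounded length for an auxiliary Riemannian metric. By the limit curve theorem \cite[Sect.~2.3]{AFS21}, the sets $J^+(p)\cap J^-(p')$ are compact, and the theorem quoted above applies.

The length bound also shows that each line $\rr_{t'}\times\{z\}$ meets every level set of $t$. Hence $\Sigma'$ is the projection of $\{t=0\}$, so it is compact. Both $t$ and $t'$ increase along these lines and have compact level sets. Consequently one of them is bounded below (or above) on a subset of $X$ if and only if the other is. We may therefore replace $(t,\Sigma)$ by $(t',\Sigma')$.

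\end{document}
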